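\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\edge}{{\scriptstyle\mid}}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\grad\cdot}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short error analysis of the implicit upwind scheme]{A short error analysis of the implicit upwind scheme with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schlichting and Seis that the implicit upwind finite volume scheme for the continuity equation with a Sobolev velocity field converges weakly with order $1/2$ on unstructured meshes. The numerical solution and a mollification of the exact solution both satisfy the implicit Euler discretization of the equation up to a small residual, and this discretization is stable in the logarithmic Kantorovich--Rubinstein distance. The argument uses no Lagrangian flows, no auxiliary continuity equations and no time derivative of the transport distance.
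\end{abstract}

\maketitle

\section{Introduction}

A density $\rho$ that is carried by a velocity field $u$ and fed by a source $f$ obeys the continuity equation
\begin{equation}\label{e:CE}
\partial_t\rho+\div(u\rho)=f\quad\text{in }(0,T)\times\Omega,\qquad \rho(0)=\rho^0.
\end{equation}
We consider it on a bounded Lipschitz domain $\Omega\subset\R^d$ with outer normal $\nu$, in the setting of DiPerna and Lions \cite{DL}. Fix $p,q\in(1,\infty)$ with $1/p+1/q=1$, and abbreviate $L^s((0,T);X)$ by $L^s(X)$. The velocity field is assumed to satisfy
\begin{equation}\label{e:u}
\begin{gathered}
u\in L^1(W^{1,p}),\qquad (\div u)^-\in L^1(L^\infty),\qquad u\cdot\nu=0\ \text{ on }\partial\Omega,\\
U:=\|u\|_{L^\infty((0,T)\times\Omega)}<\infty,
\end{gathered}
\end{equation}
where $a^\pm=\max\{\pm a,0\}$. The data may change sign and satisfy
\begin{equation}\label{e:data}
\rho^0\in L^q(\Omega),\qquad f\in L^1(L^q)\cap L^\infty(W^{-1,1}),\qquad \int_\Omega f(t)\,dx=0\ \text{ for a.e. }t.
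\end{equation}
Here $W^{-1,1}$ is the dual of the homogeneous Lipschitz space. The exact solution is the distributional solution $\rho\in L^\infty(L^q)$ with no flux through $\partial\Omega$. We take its weakly continuous representative, so that $\rho(0)=\rho^0$ and
\begin{equation}\label{e:weak}
\int_\Omega\varphi\,\bigl(\rho(t_2)-\rho(t_1)\bigr)\,dx=\int_{t_1}^{t_2}\!\!\int_\Omega\bigl(\rho\,u\cdot\grad\varphi+f\varphi\bigr)\,dx\,dt
\end{equation}
for all $0\le t_1\le t_2\le T$ and $\varphi\in C^\infty(\R^d)$. Nothing else about $\rho$ will be used.

For Lipschitz velocities and $BV$ data, the upwind scheme is known to converge strongly with order $1/2$; see \cite{Kuz,MV,DeLa} and the references there. For Sobolev velocities, Walkington \cite{Wal} and Boyer \cite{Boy} proved convergence without a rate. Schlichting and Seis obtained the order $1/2$ in a logarithmic Kantorovich--Rubinstein distance, first for the explicit scheme on Cartesian meshes \cite{SS17} and then for the implicit scheme on unstructured meshes \cite{SS18}. The latter result is the subject of this paper.

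The proof in \cite{SS18} first compares $\rho$ with solutions of continuity equations whose data and coefficients have been discretized. Replacing $u$ by its averages over the time steps is delicate, because $u$ has no regularity in time. It is done with Lagrangian flows and the superposition principle. The distance to an interpolant of the numerical solution is then differentiated in time, and the resulting terms are controlled by weak $BV$ estimates in space and in time. These are derived for nonnegative solutions from inequalities for generalized means. The extension to advection-diffusion equations by Navarro-Fern\'andez and Schlichting \cite{NS} follows the same plan, with stochastic flows.

We make the comparison at the discrete times only, and measure everything by the residual in the implicit Euler method
\begin{equation}\label{e:euler}
\sigma^{n+1}-\sigma^n+\dt\,\div(u^n\sigma^{n+1})=\dt f^n,
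\end{equation}
where $u^n$ and $f^n$ are averages over a time step of length $\dt$. Each step is tested with a single function, the Kantorovich potential at the end of the step. As this function does not depend on time, the average $u^n$ appears by itself and never has to be compared with $u$. The price is that the exact solution must be nearly constant in $L^1$ during a step. This is achieved by mollifying it in space at a scale $\eps$, which leaves a total residual of order $\eps+\dt/\eps$. On a mesh of size $h$ the upwind scheme leaves a residual of order $\sqrt h$, and the theorem follows by taking $\eps$ of order $h+\sqrt\dt$. Only the spatial weak $BV$ estimate is needed, and it is obtained directly for signed solutions.

The new point is this arrangement, which removes the Lagrangian part of the analysis and the differentiation of the distance. The tools are known. Lemma~\ref{L:transport} is the estimate of Crippa and De Lellis \cite{CDL} in the Eulerian form of \cite{BOS,Seis}. Testing an implicit step with a norming functional of its end point is the usual accretivity argument of semigroup theory \cite{CL}. The commutator in Lemma~\ref{L:moll} is a simple relative of the one in \cite{DL}. Regularization at a square-root scale goes back to Kuznetsov \cite{Kuz}; Cortopassi \cite{Cor} applies it to the velocity in a Lagrangian scheme. Identity \eqref{e:renorm} is the standard renormalization of the upwind flux, see for example \cite{Kar}. Proposition~\ref{P:BV} and the cellwise integration by parts in Lemma~\ref{L:scheme} follow the corresponding steps of \cite{SS18}. All the lemmas are proved below. We quote only Kantorovich--Rubinstein duality, Sobolev extension and the maximal function bound for difference quotients.

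\emph{Plan of the paper.} The scheme is defined in Section~\ref{S:def} and the theorem is stated in Section~\ref{S:main}. Section~\ref{S:KR} treats the transport distance and Section~\ref{S:apriori} the a priori bounds for the scheme. The error estimate is proved in Section~\ref{S:error}.

\section{The upwind scheme: I. Mesh and definition}\label{S:def}

We use the meshes of \cite{SS18}. Thus $\cT$ is a finite family of closed connected cells with disjoint interiors that cover $\overline\Omega$, each cell being the intersection of $\overline\Omega$ with a polyhedral set, and $h$ is the largest cell diameter. Neighboring cells $K\sim L$ share a flat face $K\edge L$, whose unit normal $\nu_{KL}$ points from $K$ to $L$. Volumes and areas are both denoted by $|\cdot|$. We write $\psi_K$ for the mean of $\psi$ over $K$, and $P\psi$ for the function equal to $\psi_K$ on each cell $K$. The mesh is regular in the sense that the trace and Poincar\'e inequalities
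\begin{equation}\label{e:mesh}
\begin{aligned}
\|\psi\|_{L^1(\partial K)}&\le C_0\bigl(\|\grad\psi\|_{L^1(K)}+h^{-1}\|\psi\|_{L^1(K)}\bigr),\\
\|\psi-\psi_K\|_{L^1(K)}&\le C_0\,h\,\|\grad\psi\|_{L^1(K)}
\end{aligned}
\end{equation}
hold on all cells with one constant $C_0$. In particular,
\begin{equation}\label{e:mesh2}
|\partial K|\le C_0\frac{|K|}h,\qquad \|\psi-\psi_K\|_{L^1(\partial K)}\le C_0(1+C_0)\|\grad\psi\|_{L^1(K)}.
\end{equation}

Given a time step $\dt>0$, let $t^n=n\dt$, $I_n=[t^n,t^{n+1})$ and $N=\lfloor T/\dt\rfloor$. For $0\le n<N$ set
\[
u^n=\frac1\dt\int_{I_n}u\,dt,\qquad f^n=\frac1\dt\int_{I_n}f\,dt,\qquad a^n_{KL}=\int_{K\edge L}u^n\cdot\nu_{KL}\,d\Ha^{d-1}.
\]
Starting from the cell means $\rho^0_K$ of $\rho^0$, the implicit upwind scheme is
\begin{equation}\label{e:scheme}
|K|\,\frac{\rho_K^{n+1}-\rho_K^n}{\dt}+\sum_{L\sim K}J^n_{KL}=|K|f_K^n,\qquad
J^n_{KL}=(a^n_{KL})^+\rho_K^{n+1}-(a^n_{KL})^-\rho_L^{n+1}.
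\end{equation}
Let $\rho_h^n$ be the function equal to $\rho_K^n$ on $K$. The approximate solution is $\rho_{\dt,h}(t)=\rho_h^n$ for $t\in I_n\cap[0,T]$ and $0\le n\le N$.

Both $a^n_{KL}$ and $J^n_{KL}$ are antisymmetric in $K$ and $L$. Hence they sum to zero over all ordered pairs of neighbors; we denote such sums by $\sum_{K,L}$. In particular, $\rho_{\dt,h}(t)$ has the same mass as $\rho^0$ and $\rho(t)$. We shall also use the identities
\begin{equation}\label{e:flux}
J^n_{KL}=a^n_{KL}\rho_K^{n+1}+(a^n_{KL})^-\bigl(\rho_K^{n+1}-\rho_L^{n+1}\bigr),\qquad \sum_{L\sim K}a^n_{KL}=\int_K\div u^n\,dx.
\end{equation}
The second one is the divergence theorem, in which $\partial\Omega$ does not contribute by \eqref{e:u}.

The time step is restricted only by the compressibility of $u$. We suppose that, for some $\kappa>1$,
\begin{equation}\label{e:step}
\frac{q-1}q\,\lambda_n\le\frac{\kappa-1}\kappa\quad\text{for }0\le n<N,\qquad\text{where }\lambda_n:=\int_{I_n}\|(\div u)^-\|_{L^\infty(\Omega)}\,dt.
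\end{equation}
This is implied by the condition $\dt\le\dt_{\max}(\kappa)$ of \cite{SS18}.

\section{Main result}\label{S:main}

For $r>0$ and a compactly supported $\eta\in L^1(\R^d)$ with zero integral, let
\[
D_r(\eta):=\inf_{\pi\in\Pi(\eta^+,\eta^-)}\iint d_r(x,y)\,d\pi(x,y),\qquad d_r(x,y):=\log\Bigl(\frac{|x-y|}r+1\Bigr),
\]
where $\Pi(\eta^+,\eta^-)$ is the set of nonnegative measures with marginals $\eta^+dx$ and $\eta^-dx$. Densities and sources on $\Omega$ are always extended by zero.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Omega$, $q$, $\kappa$, $C_0$ and upper bounds for
\[
\|u\|_{L^1(W^{1,p})},\quad\|(\div u)^-\|_{L^1(L^\infty)},\quad\|\rho^0\|_{L^q},\quad\|f\|_{L^1(L^q)},\quad\|\rho\|_{L^\infty(L^q)}.
\]
In particular, $C$ is independent of $h$, $\dt$, $r$ and $t$.

\begin{theorem}\label{T}
Assume \eqref{e:u}, \eqref{e:data}, \eqref{e:mesh} and \eqref{e:step}, and let $\rho\in L^\infty(L^q)$ be the solution of \eqref{e:CE}. Then the scheme \eqref{e:scheme} has a unique solution, and for all $r>0$ and $t\in[0,T]$,
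\begin{equation}\label{e:main}
D_r\bigl(\rho(t)-\rho_{\dt,h}(t)\bigr)\lesssim1+\frac{\sqrt{hTU}+\sqrt{\dt T}\,U}r+\frac{h+\dt\|f\|_{L^\infty(W^{-1,1})}}r.
\end{equation}
\end{theorem}

The last term is of lower order. If $h,\dt\le1$ and $U>0$, then $h\le\sqrt h$ and $\dt\le\sqrt\dt$ give
\begin{equation}\label{e:SS}
\sup_{t\in[0,T]}D_r\bigl(\rho(t)-\rho_{\dt,h}(t)\bigr)\le C\Bigl(1+\frac{\sqrt{hTU}+\sqrt{\dt T}\,U}r\Bigr),
\end{equation}
where $C$ now depends also on $T$, $U$ and $\|f\|_{L^\infty(W^{-1,1})}$, but still not on $h$, $\dt$ or $r$. This is \cite[Theorem 1]{SS18}, whose proof absorbs the same lower order terms. (In the degenerate case $U=0$, \eqref{e:main} gives \eqref{e:SS} with a constant that is independent of $h$ and $\dt$, as in \cite{SS18}, but depends on $r$. This is unavoidable, because of the error in the initial datum.) The choice $r=\sqrt h+\sqrt\dt$ makes the right-hand side of \eqref{e:SS} bounded, which is the meaning of weak convergence with order $1/2$.

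\section{The logarithmic transport distance}\label{S:KR}

From now on, integrals without a domain are over $\R^d$. Since $d_r$ is a metric, the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil} gives
\begin{equation}\label{e:dual}
D_r(\eta)=\sup\Bigl\{\int\zeta\eta\,dx:\ |\zeta(x)-\zeta(y)|\le d_r(x,y)\text{ for all }x,y\in\R^d\Bigr\}.
\end{equation}
The infimum defining $D_r(\eta)$ is attained \cite[Theorem 1.3]{Vil}. So is the supremum, by the Arzel\`a--Ascoli theorem, and a maximizer is called a \emph{Kantorovich potential} of $\eta$. Let $\Lip_1$ be the set of $1$-Lipschitz functions on $\R^d$. Every $\zeta$ admissible in \eqref{e:dual} satisfies $r\zeta\in\Lip_1$. Therefore
\begin{equation}\label{e:sub}
D_r(\eta_1+\eta_2)\le D_r(\eta_1)+D_r(\eta_2),\qquad D_r(\eta)\le\frac1r\sup_{\zeta\in\Lip_1}\int\zeta\eta\,dx.
\end{equation}

We recall the maximal function bound for difference quotients \cite[Theorem 1]{Haj}. For every vector field $v\in W^{1,p}(\R^d)$ there is a function $g\ge0$, a multiple of the maximal function of $|\grad v|$, such that
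\begin{equation}\label{e:max}
|v(x)-v(y)|\le|x-y|\bigl(g(x)+g(y)\bigr),\qquad\|g\|_{L^p}\le C(d,p)\|\grad v\|_{L^p},
\end{equation}
for all $x$ and $y$ outside a null set.

\begin{lemma}[Transport term]\label{L:transport}
Let $\eta\in L^q(\R^d)$ have compact support and zero integral, and let $\zeta$ be a Kantorovich potential of $\eta$. Then for every $v\in W^{1,p}(\R^d)$,
\[
\int\eta\,v\cdot\grad\zeta\,dx\lesssim\|\grad v\|_{L^p}\|\eta\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal plan. The function $d_r(x,y)-\zeta(x)+\zeta(y)$ is nonnegative and has zero $\pi$-integral, so it vanishes $\pi$-a.e. The marginals of $\pi$ are absolutely continuous. Hence, for $\pi$-a.e.\ $(x,y)$, \eqref{e:max} holds and $\zeta$ is differentiable at $x$ and $y$. For such a pair and $s\ge0$,
\[
\zeta\bigl(x+sv(x)\bigr)-\zeta\bigl(y+sv(y)\bigr)\le\log\Bigl(\frac{|x-y|+s|v(x)-v(y)|}r+1\Bigr),
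\]
with equality at $s=0$. Comparing the derivatives at $s=0$, we get
\[
v(x)\cdot\grad\zeta(x)-v(y)\cdot\grad\zeta(y)\le\frac{|v(x)-v(y)|}{|x-y|+r}\le g(x)+g(y).
\]
Integration against $\pi$ gives $\int\eta\,v\cdot\grad\zeta\,dx\le\int g|\eta|\,dx$, and H\"older's inequality concludes the proof.
\end{proof}

\section{The upwind scheme: II. A priori bounds}\label{S:apriori}

Let $m$ be either $q$ or $\min\{q,2\}$, and set
\[
\beta(s)=|s|^m,\qquad B(s,s')=\beta(s)-\beta(s')-\beta'(s')(s-s')\ge0.
\]

\begin{lemma}[Stability and dissipation]\label{L:energy}
The scheme \eqref{e:scheme} has a unique solution, and
\[
\max_{0\le n\le N}\|\rho_h^n\|_{L^m}\lesssim1,\qquad\dt\sum_{n=0}^{N-1}Q_n\lesssim1,\quad\text{where }Q_n:=\sum_{K,L}(a^n_{KL})^-B\bigl(\rho_L^{n+1},\rho_K^{n+1}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\rho_K=\rho_K^{n+1}$, $a_{KL}=a^n_{KL}$ and $J_{KL}=J^n_{KL}$. The first identity in \eqref{e:flux} and $s\beta'(s)=m\beta(s)$ give
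\begin{equation}\label{e:renorm}
\beta'(\rho_K)J_{KL}=(m-1)a_{KL}\beta(\rho_K)+\bigl[a_{KL}^+\beta(\rho_K)-a_{KL}^-\beta(\rho_L)\bigr]+a_{KL}^-B(\rho_L,\rho_K).
\end{equation}
The bracket is antisymmetric in $K$ and $L$, and $\dt\sum_{L\sim K}a_{KL}\ge-\lambda_n|K|$ by the second identity in \eqref{e:flux}. Put $X_n=\|\rho_h^n\|_{L^m}$ and $Y_n=\int_{I_n}\|f\|_{L^m}\,dt$. Multiplying \eqref{e:scheme} by $\dt\beta'(\rho_K)$, summing over $K$ and using H\"older's inequality, we find
\begin{equation}\label{e:energy}
mX_{n+1}^m+\dt Q_n\le mX_{n+1}^{m-1}(X_n+Y_n)+(m-1)\lambda_nX_{n+1}^m.
\end{equation}
Since $Q_n\ge0$, this implies $(1-\theta_n)X_{n+1}\le X_n+Y_n$, where $\theta_n:=\frac{m-1}m\lambda_n\le1-\frac1\kappa$ by \eqref{e:step}. Thus the square linear system defining a step has a trivial kernel, and is uniquely solvable. Moreover $(1-\theta_n)^{-1}\le1+\kappa\theta_n\le e^{\kappa\lambda_n}$, so that by iteration
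\[
\max_nX_n\le\exp\bigl(\kappa\|(\div u)^-\|_{L^1(L^\infty)}\bigr)\bigl(\|\rho^0\|_{L^m}+\|f\|_{L^1(L^m)}\bigr)\lesssim1.
\]
Finally, Young's inequality $mX_{n+1}^{m-1}X_n\le(m-1)X_{n+1}^m+X_n^m$ turns \eqref{e:energy} into
\[
\dt Q_n\le X_n^m-X_{n+1}^m+mX_{n+1}^{m-1}Y_n+(m-1)\lambda_nX_{n+1}^m.
\]
Summing over $n$ gives the second bound.
\end{proof}

\begin{proposition}[Weak $BV$ estimate]\label{P:BV}
It holds that
\[
V:=\dt\sum_{n=0}^{N-1}\sum_{K,L}(a^n_{KL})^-\bigl|\rho_K^{n+1}-\rho_L^{n+1}\bigr|\lesssim\sqrt{\frac{TU}h}.
\]
\end{proposition}

\begin{proof}
Take $m=\min\{q,2\}$. Between $s$ and $s'$ we have $\beta''\ge m(m-1)(|s|+|s'|)^{m-2}$, so Taylor's formula gives
\[
(s-s')^2\lesssim(|s|+|s'|)^{2-m}B(s,s')\le(1+|s|+|s'|)\,B(s,s').
\]
By the Cauchy--Schwarz inequality, the bound $|a^n_{KL}|\le U|K\edge L|$, \eqref{e:mesh2} and Lemma~\ref{L:energy},
\[
V^2\lesssim\Bigl(\dt\sum_{n=0}^{N-1}Q_n\Bigr)\Bigl(\dt\sum_{n=0}^{N-1}\sum_KU|\partial K|\bigl(1+|\rho_K^{n+1}|\bigr)\Bigr)\lesssim\frac{TU}h.\qedhere
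\]
\end{proof}

\section{Residual estimates and proof of Theorem~\ref{T}}\label{S:error}

Stein's extension operator \cite[Chapter VI, Theorem 5]{Stein} is linear and bounded both from $W^{1,p}(\Omega)$ to $W^{1,p}(\R^d)$ and from $L^\infty(\Omega)$ to $L^\infty(\R^d)$. We use it to extend $u$, and hence $u^n$, to $\R^d$ without changing notation. Then
\begin{equation}\label{e:ext}
\dt\sum_{n=0}^{N-1}\|\grad u^n\|_{L^p(\R^d)}\le\int_0^T\|\grad u\|_{L^p(\R^d)}\,dt\lesssim1,\qquad\|u\|_{L^\infty((0,T)\times\R^d)}\lesssim U.
\end{equation}
No condition on the divergence of the extension is needed.

\subsection{Stability of the implicit Euler method}

Let $\sigma=(\sigma^0,\dots,\sigma^N)$ be a sequence of compactly supported functions in $L^q(\R^d)$. For a Lipschitz function $\zeta$ put
\[
E^n(\sigma;\zeta):=\int\zeta\,(\sigma^{n+1}-\sigma^n)\,dx-\dt\int\sigma^{n+1}u^n\cdot\grad\zeta\,dx-\dt\int\zeta f^n\,dx.
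\]
The \emph{residual} of $\sigma$ in \eqref{e:euler} is
\[
R(\sigma):=\sum_{n=0}^{N-1}R^n(\sigma),\qquad R^n(\sigma):=\sup_{\zeta\in\Lip_1}|E^n(\sigma;\zeta)|.
\]

\begin{lemma}[Stability]\label{L:stab}
Let $\sigma$ and $\tilde\sigma$ be two such sequences with finite residuals. Let $\eta^n=\sigma^n-\tilde\sigma^n$, and suppose that $\int\eta^0\,dx=0$. Then every $\eta^n$ has zero integral, and
\[
\max_nD_r(\eta^n)\lesssim D_r(\eta^0)+\max_n\|\eta^n\|_{L^q}+\frac{R(\sigma)+R(\tilde\sigma)}r.
\]
\end{lemma}

\subsection{The two residuals}

The first sequence to be inserted is the numerical solution $\rho_h=(\rho_h^n)_n$.

\begin{lemma}[Residual of the scheme]\label{L:scheme}
It holds that $R(\rho_h)\lesssim h+\sqrt{hTU}$.
\end{lemma}

For the second, fix a smooth, even, nonnegative function $k$ with integral one and support in the unit ball. For $\eps>0$ let $k_\eps=\eps^{-d}k(\cdot/\eps)$, and write $\psi_\eps=k_\eps*\psi$ for mollification in space.

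\begin{lemma}[Residual of the mollified solution]\label{L:moll}
For every $\eps>0$, the sequence $\sigma^n=\rho_\eps(t^n)$ satisfies
\[
R(\sigma)\lesssim\eps+\frac{\dt TU^2}\eps.
\]
\end{lemma}

These three lemmas, which are proved in the next subsection, imply the theorem.

\begin{proof}[Proof of Theorem~\ref{T}]
Unique solvability is part of Lemma~\ref{L:energy}. Choose $\eps=h+\sqrt{\dt T}\,U$, so that $\dt TU^2/\eps\le\eps$. Every $\zeta\in\Lip_1$ satisfies
\begin{equation}\label{e:test}
\zeta_\eps\in\Lip_1\cap\,C^\infty(\R^d),\qquad|\zeta_\eps-\zeta|\le\eps,\qquad|P\zeta-\zeta|\le h\ \text{ in }\Omega.
\end{equation}
Let $\eta^n=\rho_\eps(t^n)-\rho_h^n$. Then $\max_n\|\eta^n\|_{L^q}\lesssim1$ by Lemma~\ref{L:energy}. Also $\int\zeta\eta^0\,dx=\int_\Omega(\zeta_\eps-P\zeta)\rho^0\,dx$, so $D_r(\eta^0)\lesssim\eps/r$ by \eqref{e:sub} and \eqref{e:test}. Lemmas~\ref{L:stab}--\ref{L:moll} now give
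\begin{equation}\label{e:grid}
\max_nD_r(\eta^n)\lesssim1+\frac{\eps+\sqrt{hTU}}r.
\end{equation}
Let $t\in I_n\cap[0,T]$, so that $t-t^n\le\min\{\dt,T\}\le\sqrt{\dt T}$. For $\zeta\in\Lip_1$, using \eqref{e:weak} with $\varphi=\zeta_\eps$ we obtain
\begin{align*}
\int\zeta\,\bigl(\rho(t)-\rho_\eps(t^n)\bigr)\,dx&=\int(\zeta-\zeta_\eps)\rho(t)\,dx+\int_{t^n}^t\!\int_\Omega\bigl(\rho\,u\cdot\grad\zeta_\eps+f\zeta_\eps\bigr)\,dx\,ds\\
&\lesssim\eps+\sqrt{\dt T}\,U+\dt\|f\|_{L^\infty(W^{-1,1})}.
\end{align*}
Since $\rho(t)-\rho_{\dt,h}(t)=\bigl(\rho(t)-\rho_\eps(t^n)\bigr)+\eta^n$, this bound, \eqref{e:sub} and \eqref{e:grid} yield \eqref{e:main}.
\end{proof}

\subsection{Proofs of Lemmas \ref{L:stab}--\ref{L:moll}}

\begin{proof}[Proof of Lemma~\ref{L:stab}]
For every Lipschitz function $\zeta$,
\[
\int\zeta\,(\eta^{n+1}-\eta^n)\,dx=\dt\int\eta^{n+1}u^n\cdot\grad\zeta\,dx+E^n(\sigma;\zeta)-E^n(\tilde\sigma;\zeta).
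\]
All constants belong to $\Lip_1$, so the finiteness of the residuals forces $E^n(\sigma;1)=E^n(\tilde\sigma;1)=0$. Hence every $\eta^n$ has zero integral. Now let $\zeta$ be a Kantorovich potential of $\eta^{n+1}$. It is admissible in \eqref{e:dual} for $\eta^n$, and $r\zeta\in\Lip_1$. By Lemma~\ref{L:transport},
\[
D_r(\eta^{n+1})-D_r(\eta^n)\le\int\zeta\,(\eta^{n+1}-\eta^n)\,dx\lesssim\dt\|\grad u^n\|_{L^p}\|\eta^{n+1}\|_{L^q}+\frac{R^n(\sigma)+R^n(\tilde\sigma)}r.
\]
Sum over $n$ and use \eqref{e:ext}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:scheme}]
Fix $n$ and $\zeta\in\Lip_1$, and abbreviate $\rho_K$, $a_{KL}$, $J_{KL}$ as in the proof of Lemma~\ref{L:energy}. Let $\zeta_{KL}=\zeta_{LK}$ be the mean of $\zeta$ over the face $K\edge L$. By antisymmetry, $\sum_{K,L}J_{KL}\zeta_{KL}=0$. Multiplying \eqref{e:scheme} by $\zeta_K$ and summing over $K$ therefore gives
\[
\frac1\dt\int\zeta\,(\rho_h^{n+1}-\rho_h^n)\,dx=\int_\Omega f^nP\zeta\,dx-\sum_{K,L}J_{KL}(\zeta_K-\zeta_{KL}).
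\]
With the first identity in \eqref{e:flux}, this becomes
\begin{equation}\label{e:cons}
\frac1\dt E^n(\rho_h;\zeta)=\int_\Omega(P\zeta-\zeta)f^n\,dx-\sum_{K,L}a_{KL}^-(\rho_K-\rho_L)(\zeta_K-\zeta_{KL})-\sum_K\rho_Ke_K,
\end{equation}
where
\[
e_K:=\int_Ku^n\cdot\grad\zeta\,dx+\sum_{L\sim K}a_{KL}(\zeta_K-\zeta_{KL}).
\]
The divergence theorem for the field $(\zeta-\zeta_K)u^n$, which is tangential on $\partial\Omega$, shows that
\[
e_K=\sum_{L\sim K}\int_{K\edge L}(\zeta-\zeta_{KL})\,u^n\cdot\nu_{KL}\,d\Ha^{d-1}-\int_K(\zeta-\zeta_K)\,\div u^n\,dx.
\]
On $K\edge L$ the normal is constant and $\zeta-\zeta_{KL}$ has mean zero, so in the face integrals we may replace $u^n$ by $u^n-(u^n)_K$. The oscillation of $\zeta$ on $K$ is at most $h$, and thus \eqref{e:mesh2} gives $|e_K|\lesssim h\|\grad u^n\|_{L^1(K)}$. For the same reason $|\zeta_K-\zeta_{KL}|\le h$. We conclude from \eqref{e:cons} that
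\[
R^n(\rho_h)\lesssim h\dt\Bigl(\|f^n\|_{L^1}+\sum_{K,L}a_{KL}^-|\rho_K-\rho_L|+\|\rho_h^{n+1}\|_{L^q}\|\grad u^n\|_{L^p}\Bigr).
\]
Summing over $n$ and using Lemma~\ref{L:energy}, we get $R(\rho_h)\lesssim h(1+V)$. Proposition~\ref{P:BV} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:moll}]
We may assume that $N\ge1$, so that $\dt\le T$. Let $\zeta\in\Lip_1$. Since neither $\zeta$ nor $\sigma^{n+1}$ depends on time,
\[
\dt\int\sigma^{n+1}u^n\cdot\grad\zeta\,dx=\int_{I_n}\!\int\rho_\eps(t^{n+1})\,u\cdot\grad\zeta\,dx\,dt.
\]
Hence \eqref{e:weak} with $\varphi=\zeta_\eps$ gives
\[
E^n(\sigma;\zeta)=\int_{I_n}\!\int\Bigl[\bigl((u\rho)_\eps-u\rho_\eps\bigr)\cdot\grad\zeta+\bigl(\rho_\eps-\rho_\eps(t^{n+1})\bigr)u\cdot\grad\zeta+(\zeta_\eps-\zeta)f\Bigr]\,dx\,dt.
\]
For the first term, H\"older's inequality yields at almost every time
\[
\|(u\rho)_\eps-u\rho_\eps\|_{L^1}\le\iint k_\eps(z)\,|u(y)-u(y+z)|\,|\rho(y)|\,dy\,dz\le\eps\|\grad u\|_{L^p}\|\rho\|_{L^q}.
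\]
For the second term, \eqref{e:weak} with $\varphi=k_\eps(x-\cdot)$ says that $\partial_t\rho_\eps=f_\eps-\div(u\rho)_\eps$. As $\|\grad k_\eps\|_{L^1}\lesssim1/\eps$, it follows that
\[
\|\rho_\eps(t)-\rho_\eps(t^{n+1})\|_{L^1}\lesssim\int_{I_n}\|f\|_{L^1}\,ds+\frac{\dt U}\eps\qquad\text{for }t\in I_n.
\]
In the third term we use $|\zeta_\eps-\zeta|\le\eps$. Together with $|u|\lesssim U$, these bounds give
\[
R^n(\sigma)\lesssim\eps\int_{I_n}\|\grad u\|_{L^p}\,dt+(\eps+\dt U)\int_{I_n}\|f\|_{L^1}\,dt+\frac{\dt^2U^2}\eps.
\]
Summing over $n$, we find $R(\sigma)\lesssim\eps+\dt U+\dt TU^2/\eps$. Finally, $\dt U\le\sqrt{\dt T}\,U\le\eps+\dt TU^2/\eps$.
\end{proof}

\end{document}
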